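# Sato's eigenvalue bound by sliding one handle in two ways

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Sato's inequality $\gamma_4(K)\ge b^+_*(K)\ge \sigma(K)/2-d(S^3_{-1}(K))$ that does not assume Batson's theorem or any other Floer-theoretic result on non-orientable surfaces. We cut a spanning surface into two orientable pieces along a two-component link. The two band sums of this link are two handle slides in one 4-manifold with $b_2=2$, and the inequality is read off from its intersection form. We also give a short proof of Sato's theorem on quasi-alternating knots.

## 1. Introduction

All manifolds are smooth and compact. Surfaces in $B^4$ are connected and properly embedded, but need not be orientable. Let $M_F$ be the double cover of $B^4$ branched over $F$. For a knot $K$, Sato [S] defines
$$b^\pm_*(K)=\min\{\,b_2^\pm(M_F)\;:\;F\subset B^4,\ \partial F=K\,\}.$$
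We write $g_4$ for the orientable slice genus and $\gamma_4(K)$ for the least $b_1$ of a non-orientable surface in $B^4$ bounded by $K$. The Heegaard Floer correction term is denoted by $d$. The right-handed trefoil has signature $\sigma=-2$.

The main results of [S] are the following.

**Theorem A** ([S, Theorem 2]). *For every knot $K$,*
$$\gamma_4(K)\ \ge\ b^+_*(K)\ \ge\ \frac{\sigma(K)}2-d(S^3_{-1}(K)).$$

**Theorem B** ([S, Theorem 3]). *If $K$ is quasi-alternating, then $b^+_*(K)=b^-_*(K)=0$.*

### Previous proofs

The difficulty of Theorem A lies in Batson's bound on the normal Euler number,
$$\frac{e(F)}4-\frac{b_1(F)}2\ \le\ d(S^3_{-1}(K)),\tag{1}$$
which Sato quotes. I know of three routes to (1).

- **Batson** [B] adapts a construction of Yasuhara to replace $F$ by an orientable surface in a punctured $S^2\times S^2$. He caps off this surface and removes its neighbourhood. He then uses generalized correction terms of the resulting circle bundle, which has $b_1>0$ in general.
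- **Golla and Marengon** [GM] remove a neighbourhood of the capped-off non-orientable surface itself. They analyse the spin$^c$ structures that do not extend over it, and use twisted correction terms and the Levine–Ruberman–Strle computation for circle bundles over non-orientable surfaces. This gives a refinement of (1).
- **Ozsváth, Stipsicz and Szabó** [OSS] develop unoriented knot Floer homology and construct saddle maps on grid complexes. They obtain a stronger bound, with $\upsilon(K)$ on the right of (1). The corresponding bound on $b^+_*$ appears, in different notation, in [KPRS, Proposition 1.5].

### What is new

The contribution of this paper is the proof. We deduce (1) from a statement that does not mention non-orientable surfaces.

**Proposition 1.** *Let $L_1\cup L_2$ be an oriented two-component link with linking number $\ell$. Let $J$ be any oriented band sum of $L_1$ and $L_2$. Let $K$ be any oriented band sum of $L_1$ and $-L_2$, where $-L_2$ is $L_2$ with its orientation reversed. Then*
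$$d(S^3_{-1}(K))\ \ge\ \ell-g_4(J)-1 .$$

Its proof uses two 2-handles and a $2\times 2$ matrix. It requires no replacement of the surface, no homology computation for a surface complement, and no new Floer theory. Every closed 3-manifold in the argument is a rational homology sphere.

We quote two standard Floer-theoretic facts: the inequality for definite cobordisms, and Rasmussen's bound for the *orientable* slice genus. The latter was originally proved using circle bundles over orientable surfaces, and it takes the place of the computation that Batson quotes from [OS1]. The passage from orientable to non-orientable surfaces is proved here in full.

Three ingredients have precedents. The stabilization by $\mathbb{RP}^2$ is from [B]. Normal forms for surfaces are used for this problem in [OSS]. Definite cobordisms between surgeries on different knots appear, for connected sums, in [OwS].

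## 2. Three standard facts

The normal Euler number $e(F)$ is the signed count of intersections of $F$ with a generic push-off whose boundary is the Seifert longitude. Each sign is computed from a local orientation of $F$, carried along to the push-off. It does not depend on that choice.

**Fact 1** (Gordon–Litherland [GL]; see also [B, §1]). *If $F\subset B^4$ bounds a knot $K$, then $\sigma(M_F)=\sigma(K)-e(F)/2$ and $b_2(M_F)=b_1(F)$.*

Since $\partial M_F$ is a rational homology sphere, the intersection form of $M_F$ is nondegenerate. Hence
$$b_2^+(M_F)=\frac{\sigma(K)}2-\left(\frac{e(F)}4-\frac{b_1(F)}2\right).\tag{2}$$

**Fact 2** (Ozsváth–Szabó [OS1, §§4, 9]). *Correction terms change sign under orientation reversal. Let $W$ be a negative definite cobordism from $Y_0$ to $Y_1$, both rational homology spheres, with $b_1(W)=0$. Then every spin$^c$ structure $\mathfrak s$ on $W$ satisfies*
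$$c_1(\mathfrak s)^2+b_2(W)\le 4d(Y_1,\mathfrak s)-4d(Y_0,\mathfrak s).$$

In particular, $d(S^3_{-1}(K))\ge0$. This number is also a concordance invariant, since concordant knots have homology cobordant surgeries.

Let $X$ be a simply connected 4-manifold bounded by a rational homology sphere. Identify its spin$^c$ structures with their first Chern classes, which are the characteristic elements $c\in\operatorname{Hom}(H_2(X),\mathbb Z)$. Put
$$\delta(X,c)=4d(\partial X,c)-c^2+\sigma(X).$$
We use the same letter for $c$ and its restrictions. Both $c^2$ and $\sigma$ are additive under gluing along rational homology spheres, so Fact 2 gives:

> $(*)$ Attaching a negative definite cobordism to $X$ cannot decrease $\delta$. Attaching a positive definite cobordism cannot increase it.

Let $X_n(J)$ denote $B^4$ with an $n$-framed 2-handle attached along the knot $J$. Let $u$ generate its second homology.

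**Fact 3** (Rasmussen [R, Theorem 2.3], with [NW, Proposition 1.6]). *If $n>0$ and $|c(u)|\le n-2g_4(J)$, then $\delta(X_n(J),c)=0$.*

In the usual notation, the surgery formula of [NW] says that
$$\delta(X_n(J),c)=-8V_j(J)\qquad\text{when } |c(u)|=n-2j,\quad j\ge0,\tag{3}$$
and Rasmussen's theorem says that $V_j(J)=0$ for $j\ge g_4(J)$. (Rasmussen writes $h_j$ for $V_j$.)

## 3. Proof of Proposition 1

Choose $j\in\{g_4(J),\,g_4(J)+1\}$ with $j\equiv\ell\pmod 2$. We show that $d(S^3_{-1}(K))\ge\ell-j$. The left side is nonnegative, so we may assume $\ell>j$.

Let $X$ be $B^4$ with 2-handles attached along $L_1$ and $L_2$, with framings $\ell$ and $\ell-1$. In the basis $x,y$ of $H_2(X)$ given by these handles, the intersection form is
$$\begin{pmatrix}\ell&\ell\\ \ell&\ell-1\end{pmatrix}.$$
Put $k=x-y$ and $u=x+y=2x-k$. Then
$$x^2=\ell,\qquad x\cdot k=0,\qquad k^2=-1,\qquad n:=u^2=4\ell-1>0.$$
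Thus $\sigma(X)=0$, and $\partial X$ is a rational homology sphere.

Slide the first handle over the second along the band defining $J$ (see [GS, §5.1]). Its attaching circle becomes $J$ and its class becomes $u$. If we slide instead along the band defining $K$, its attaching circle becomes $K$ and its class becomes $k$. Therefore
$$X\;=\;X_n(J)\cup(\text{one 2-handle})\;=\;X_{-1}(K)\cup(\text{one 2-handle}).$$
Since $\sigma(X)=0$, the remaining 2-handle is a negative definite cobordism in the first decomposition and a positive definite cobordism in the second.

Define $c,c'\in H^2(X)$ on the basis $x,k$ by
$$c(x)=2\ell-j,\qquad c'(x)=-j,\qquad c(k)=c'(k)=1 .$$
Both are characteristic, because $j\equiv \ell\pmod 2$. We have $c(u)=n-2j$, which lies between $0$ and $n-2g_4(J)$. So $(*)$ and Fact 3 give
$$\delta(X,c)\ \ge\ \delta(X_n(J),c)=0,$$
$$\delta(X,c')\ \le\ \delta(X_{-1}(K),c')=4d(S^3_{-1}(K)).$$

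Finally, $c-c'=2\,\mathrm{PD}(x)$, and $\mathrm{PD}(x)$ restricts to zero on $\partial X$. Hence the two spin$^c$ structures agree on $\partial X$. The unknown correction term of $\partial X$ therefore cancels when we subtract:
$$4d(S^3_{-1}(K))\ \ge\ \delta(X,c')-\delta(X,c)\ =\ c^2-c'^2\ =\ \frac{(2\ell-j)^2-j^2}{\ell}\ =\ 4(\ell-j).\qquad\blacksquare$$

## 4. Proof of Theorem A

The link to which we apply Proposition 1 is a cross-section of the surface.

**Lemma 2.** *Let $F\subset B^4$ be a non-orientable surface bounded by a knot $K$, with $b_1(F)=2g+2$. Then there is an oriented link $L_1\cup L_2$ such that:*

1. *some oriented band sum $J$ of $L_1$ and $L_2$ has $g_4(J)\le g$;*
2. *some oriented band sum $K'$ of $L_1$ and $-L_2$ is concordant to $K$;*
3. $e(F)=4\operatorname{lk}(L_1,L_2)$.

*Proof.* Isotope $F$ into the usual Morse position for the radius function: first minima, then saddles given by disjoint bands in one level, then maxima (see [K]). Disjoint bands may be attached in any order.

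Attach first a tree of bands joining the minima into one disc $D$. The surface $F\setminus D$ is connected. So among the other bands, viewed upside down, there is a tree joining the maxima and a collar of $K$ into one annulus. Attach these bands last. The annulus is then a concordance from a knot $K'$ to $K$, and the rest of $F$ is $D$ with $2g+2$ bands attached.

Sliding one of these bands over another changes $F$ only by an isotopy. By the classification of surfaces, in its handle-slide form, a disc with bands and connected boundary is determined up to slides by its orientability and its number of bands. We may therefore assume that the bands are the following, attached in this order:

- $2g$ bands that turn $D$ into an orientable surface of genus $g$, bounded by a knot $J$;
- an orientation-preserving band that splits $J$ into a link $L=L_1\cup L_2$;
- a band that joins $L_1$ to $L_2$, produces $K'$, and makes the surface non-orientable.

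Cut $F$ at the level of $L$ into an inner piece $F_{\rm in}$ and an outer piece $F_{\rm out}$. Orient $F_{\rm in}$, and orient $L$ as its boundary. Undoing the splitting band exhibits $J$ as an oriented band sum of $L_1$ and $L_2$, which proves item 1.

The last band is incompatible with this orientation of $L$, so it is compatible with $L_1\cup-L_2$. This proves item 2. It also shows that $F_{\rm out}$ is an oriented cobordism from $L_1\cup -L_2$ to $K$.

For item 3, put $\ell=\operatorname{lk}(L_1,L_2)$. Choose a push-off of $F$ that restricts to the Seifert longitude on each of the knots $L_1$, $L_2$ and $K$. An oriented piece meets its push-off algebraically $\lambda_{\rm outer}-\lambda_{\rm inner}$ times, where $\lambda$ is the total linking number of the corresponding end with its push-off. This linking number is $2\ell$ for $L_1\cup L_2$, is $-2\ell$ for $L_1\cup-L_2$, and is $0$ for $K$. Adding the contributions of $F_{\rm in}$ and $F_{\rm out}$ gives
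$$e(F)=2\ell+\bigl(0-(-2\ell)\bigr)=4\ell.\qquad\blacksquare$$

*Proof of Theorem A.* The first inequality holds because $b_2^+(M_F)\le b_2(M_F)=b_1(F)$. By (2), the second follows once (1) is proved for every surface $F$ bounded by $K$.

Connected sum with the standard $\mathbb{RP}^2\subset S^4$ of normal Euler number $+2$ leaves $e(F)/4-b_1(F)/2$ unchanged. After doing this once or twice, we may assume that $F$ is non-orientable and $b_1(F)=2g+2$. Lemma 2 and Proposition 1 now give
$$\frac{e(F)}4-\frac{b_1(F)}2\ =\ \ell-g-1\ \le\ d(S^3_{-1}(K'))\ =\ d(S^3_{-1}(K)).\qquad\blacksquare$$

**Remark.** Changing one framing gives the Golla–Marengon refinement as well. Let $K^*$ be the mirror of $K$, and fix $i\ge0$. In Section 3, choose $j\in\{g_4(J),g_4(J)+1\}$ with $i+j\equiv\ell\pmod 2$. We claim that $2V_i(K^*)\ge\ell-i-j$, and may assume $\ell>i+j$.

Give $L_2$ the framing $\ell-2i-1$, so that $k^2=-(2i+1)$ and $n=4\ell-2i-1$. Take
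$$c(x)=2\ell-i-j,\qquad c'(x)=-i-j,\qquad c(k)=c'(k)=1.$$
Again $c(u)=n-2j$, and (3) applied to $K^*$ gives $\delta(X_{-2i-1}(K),c')=8V_i(K^*)$. The same subtraction proves the claim. Since the $V_i$ are concordance invariants, the proof of Theorem A then yields
$$b^+_*(K)\ \ge\ \frac{\sigma(K)}2-\min_{i\ge0}\bigl(i+2V_i(K^*)\bigr).$$

## 5. Proof of Theorem B

The quasi-alternating links form the smallest class that contains the unknot and has the following property. If the two resolutions $L_0,L_1$ of a crossing of $L$ lie in the class, have nonzero determinants, and satisfy $\det L=\det L_0+\det L_1$, then $L$ lies in the class.

The induction below is that of [S], and its idea goes back to [OS2, proof of Lemma 3.6]. Sato finds the signs of the two cobordisms by comparing Goeritz forms of checkerboard surfaces for all three links. If both cobordisms are viewed from $L$, a single rational number determines both signs.

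*Proof of Theorem B.* We show that every quasi-alternating link bounds a surface in $B^4$ with positive definite double branched cover, and another with negative definite double branched cover. For the unknot, a disc serves as both.

For the inductive step, let $L,L_0,L_1$ be as above. The two resolutions arise from $L$ by band moves along the vertical arc at the crossing, and the two bands differ by a half twist. Let $W_0,W_1$ be the double branched covers of these two band cobordisms. By the Montesinos trick (see [OS2, §2]), they are 2-handle attachments along the same knot in the double branched cover $\Sigma(L)$, with framings that differ by one.

Present $\Sigma(L)$ by integral surgery with linking matrix $A$, so that $|\det A|=\det L\neq0$. The two handles enlarge $A$ to
$$\begin{pmatrix}A&v\\ v^T&f\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}A&v\\ v^T&f+1\end{pmatrix},$$
in some order. A rational change of basis of determinant one turns these into $A\oplus\langle r\rangle$ and $A\oplus\langle r+1\rangle$, where $r=f-v^TA^{-1}v$.

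The determinants of the two resolutions are therefore $|r|\det L$ and $|r+1|\det L$. The hypothesis on determinants becomes
$$|r|+|r+1|=1,\qquad r\ne0,-1,$$
which means $r<0<r+1$. So one of $W_0,W_1$ is negative definite and the other is positive definite. The same is true of $-W_0$ and $-W_1$, which cover the reversed band cobordisms from $L_0$ and $L_1$ to $L$.

By induction, each $L_i$ bounds a surface whose cover is definite of the same sign as $-W_i$. Attach the band to this surface. Since $\Sigma(L_i)$ is a rational homology sphere, the rational intersection forms add. The two resulting surfaces for $L$ thus have definite covers, one of each sign. $\blacksquare$
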